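\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{note}{Note}

\newcommand{\Cg}{\mathsf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\One}{\textnormal{One}}
\newcommand{\fb}{\textnormal{fb}}

\title{The Feedback Capacity Region of the Gaussian Broadcast Channel with Degraded Message Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the capacity region of the two-user Gaussian broadcast channel (BC) with perfect feedback when the transmitter sends a common message to both receivers and a private message to one of them. The result holds for all input powers and all nonsingular noise covariances. To our knowledge, the region was previously known only in the cases where feedback is useless. It is the intersection of Ozarow and Leung's outer bound with the single-user bound on the sum-rate, and it is achieved with feedback from the stronger receiver alone.

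For example, with power $P$ and independent noises of variances $N_1<N_2$, the sum-rate can be kept at the capacity of the stronger receiver if, and only if, the common rate is at most $\frac12\log(1+PN_1/N_2^2)$. Without feedback, every positive common rate lowers the sum-rate.

Our scheme sends the private message with a Schalkwijk--Kailath type code whose inputs the weaker receiver can partly predict. The common message selects rotations that are applied to these inputs, and a receiver finds it by testing which rotations restore the predictability.

We also obtain the capacity region when the stronger receiver can help the weaker one by relaying or conferencing, and when any number of receivers with independent noises want the common message.
\end{abstract}

\section{Introduction}
Feedback is known to help on the Gaussian broadcast channel (BC), but exact results are scarce. El Gamal showed that feedback leaves the capacity region unchanged when the channel is physically degraded \cite{EG78,EG81}. Ozarow and Leung \cite{OL84} showed that it enlarges the region when the noises are independent. They also derived an outer bound, by revealing the outputs of one receiver to the other.

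Linear-feedback schemes for private messages were later developed by Kramer \cite{Kramer02}, Elia \cite{Elia04}, and Ardestanizadeh {\it et al.} \cite{AMF12}. Gastpar {\it et al.} \cite{GLSW14} found the high-power asymptotics of the sum-capacity. Bhaskaran \cite{Bhaskaran08} and Lapidoth {\it et al.} \cite{LSW10} showed that feedback from one receiver already helps. Achievable regions for general BCs were proposed by Shayevitz and Wigger \cite{SW13}, Venkataramanan and Pradhan \cite{VP13}, and Wu and Wigger \cite{WW16}. None of these works determines the feedback capacity region of a Gaussian BC with independent noises.

We consider \emph{degraded message sets}: both receivers want a common message, and Receiver~1 also wants a private message. Without feedback, K\"orner and Marton \cite{KM77} solved this problem for every discrete memoryless BC. With feedback, the capacity region with a common message is known for erasure BCs \cite{VLW19}. For the Gaussian BC, the common message is an obstacle to the usual approach. Wu {\it et al.} \cite{WMW14} showed that linear-feedback schemes with message points fall short of capacity even when only a common message is sent.

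Our main result is the feedback capacity region of the Gaussian BC with degraded message sets. It has a closed form, and feedback from Receiver~1 suffices to achieve it. The private message can be sent as if Receiver~1 observed \emph{both} outputs, up to the point where the sum-rate reaches the capacity of Receiver~1. The converse follows the arguments in \cite{EG81,OL84}. What is new is the coding scheme that meets it.

The scheme has two ingredients. The first is a Schalkwijk--Kailath \cite{SK66} type code for Receiver~1, written as an unstable linear recursion as in \cite{Elia04}. Its feedback gain is deliberately not the one that minimizes the power. The inputs are therefore correlated over time, and the gain is tuned so that Receiver~2 can predict them with a small error. We use this code as an inner code on short subblocks, each of which then acts as one use of a memoryless vector channel. This inner--outer structure is taken from Belhadj Amor {\it et al.} \cite{BSW14}.

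The second ingredient turns the predictability into rate. The inputs of many subblocks are mixed by orthogonal matrices that depend on the common message. The closest idea that we know of is due to Houri {\it et al.} \cite{HMS26}. Building on random signs proposed by Lomnitz and Feder, they multiply a Schalkwijk--Kailath code by message-dependent signs in order to control the power on a single-user channel with deterministic noise.

The same scheme yields the capacity region when Receiver~1 also serves as a relay or has a conferencing link to Receiver~2, and when there are more than two receivers. We do not determine the capacity region with two private messages, nor the region with feedback from the weaker receiver only.

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:BC} describes the channel and the previous results. Section~\ref{sec:main} states the capacity region and presents the scheme. Sections~\ref{sec:relay} and~\ref{sec:many} treat the two extensions. The main proofs are collected in Section~\ref{sec:proofs}.

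\section{Notation and Preliminaries}\label{sec:prel}
Logarithms are binary, $h(\cdot)$ is differential entropy, and
\begin{equation}
\Cg(x)\triangleq\tfrac12\log(1+x).
\end{equation}
We write $Y^t$ for $(Y_1,\dots,Y_t)$, boldface letters for column vectors, and $\mat A\T$ for the transpose of a matrix $\mat A$. A \emph{Haar matrix} is a random matrix that is uniformly distributed over the orthogonal group. It maps a fixed vector $\vect x$ to a uniform point on the sphere of radius $\|\vect x\|$.

Throughout, $(Z_1,Z_2)$ is a centered Gaussian pair with variances $N_1,N_2$ and covariance $\gamma$, where $\gamma^2<N_1N_2$. Unless stated otherwise, $N_1<N_2$. Define
\begin{equation}
\Delta\triangleq Z_1-Z_2,\qquad D\triangleq\Var(\Delta),\qquad w_1\triangleq\frac{N_2-\gamma}{D},\qquad w_2\triangleq\frac{N_1-\gamma}{D},
\end{equation}
and
\begin{equation}\label{eq:N}
Z_0\triangleq w_1Z_1+w_2Z_2,\qquad N\triangleq\Var(Z_0)=\frac{N_1N_2-\gamma^2}{N_1+N_2-2\gamma}.
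\end{equation}
Thus $N$ is the noise variance of a receiver that combines both outputs optimally.

\begin{note}\label{note:noise}
The following properties are immediate from the definitions.
\begin{enumerate}
\item We have $w_1+w_2=1$ and $w_1>|w_2|$.
\item The variables $Z_0$ and $\Delta$ are independent, and $Z_1=Z_0+w_2\Delta$, $Z_2=Z_0-w_1\Delta$.
\item We have $N_1=N+w_2^2D$ and $N_2=N+w_1^2D$. Hence
\begin{equation}\label{eq:kappa}
\kappa\triangleq\frac{w_2^2}{w_1^2}=\frac{N_1-N}{N_2-N}\in[0,1).
\end{equation}
\end{enumerate}
\end{note}

For $Q>0$ and $0\le s\le Q$, let
\begin{equation}
f(s)\triangleq\Cg\Big(\frac sN\Big),\qquad g_Q(s)\triangleq\frac12\log\frac{Q+N_2}{s+N_2},\qquad s^\star(Q)\triangleq\frac{(1-\kappa)NQ}{\kappa Q+N_1}.
\end{equation}

\begin{note}\label{note:star}
The sum $f(s)+g_Q(s)$ is strictly increasing in $s$. The point $s^\star=s^\star(Q)$ lies in $(0,Q]$ and satisfies
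\begin{equation}\label{eq:star}
g_Q(s^\star)=\Cg\Big(\frac{\kappa Q}{N_1}\Big),\qquad f(s^\star)+g_Q(s^\star)=\Cg\Big(\frac Q{N_1}\Big).
\end{equation}
\end{note}
\begin{proof}
See Appendix~\ref{app:star}.
\end{proof}

\section{Gaussian BC with Degraded Message Sets and Feedback}\label{sec:BC}
\subsection{Setup}\label{sec:setup}
At time $t$ the transmitter sends a real symbol $X_t$, and Receiver~$i\in\{1,2\}$ observes
\begin{equation}\label{eq:channel}
Y_{i,t}=X_t+Z_{i,t}.
\end{equation}
The pairs $(Z_{1,t},Z_{2,t})$ are independent copies of $(Z_1,Z_2)$.

The common message $M_0$ and the private message $M_1$ are independent of each other and of the noises. For blocklength $n$, message $M_j$ is uniform over $\{1,\dots,\lfloor2^{nR_j}\rfloor\}$. Receiver~1 estimates $(M_0,M_1)$ from $Y_1^n$, and Receiver~2 estimates $M_0$ from $Y_2^n$.

With \emph{two-sided feedback}, the inputs have the form
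\begin{equation}
X_t=\varphi_t(M_0,M_1,Y_1^{t-1},Y_2^{t-1}).
\end{equation}
With \emph{one-sided feedback}, they may not depend on $Y_2^{t-1}$. In both cases we require
\begin{equation}\label{eq:power}
\frac1n\sum_{t=1}^n\E[X_t^2]\le P.
\end{equation}

A pair $(R_0,R_1)$ is achievable if there are codes of these rates for which the probability that some estimate is wrong vanishes as $n\to\infty$. The closure of the set of achievable pairs is the capacity region. We write $\mathcal C^{\fb}(P)$ for two-sided and $\mathcal C^{\One}(P)$ for one-sided feedback.

\begin{remark}\label{rem:transfer}
Receiver~1 decodes both messages, so a part of $M_0$ can be used to carry private bits. If $(R_0,R_1)$ is achievable, then so is $(R_0-\delta,R_1+\delta)$ for $0\le\delta\le R_0$.
\end{remark}

\begin{remark}
If $N_1\ge N_2$, both receivers can decode both messages at any sum-rate below $\Cg(P/N_1)$. The capacity region is then the triangle $R_0+R_1\le\Cg(P/N_1)$, with or without feedback. This is why we assume $N_1<N_2$.
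\end{remark}

\subsection{Previous Results}
Without feedback, the capacity region is the set of nonnegative pairs with
\begin{equation}\label{eq:nofb}
R_0\le g_P(s),\qquad R_1\le\Cg\Big(\frac s{N_1}\Big)
\end{equation}
for some $s\in[0,P]$ \cite{Cover72,Bergmans74}. Feedback does not enlarge this region when the BC is physically degraded, that is, when $\gamma=N_1$ \cite{EG81}.

For every $\gamma$, revealing $Y_2^n$ to Receiver~1 produces a physically degraded BC. This gives the outer bound of Ozarow and Leung \cite{OL84}, which is \eqref{eq:nofb} with $N_1$ replaced by $N$.

\section{Main Results}\label{sec:main}
\subsection{The Capacity Region}
\begin{theorem}\label{thm:main}
The regions $\mathcal C^{\One}(P)$ and $\mathcal C^{\fb}(P)$ coincide. They consist of all nonnegative pairs $(R_0,R_1)$ that satisfy, for some $s\in[0,P]$,
\begin{subequations}\label{eq:region}
\begin{align}
R_0&\le\frac12\log\frac{P+N_2}{s+N_2},\\
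R_1&\le\frac12\log\Big(1+\frac sN\Big),\\
R_0+R_1&\le\frac12\log\Big(1+\frac P{N_1}\Big),
\end{align}
\end{subequations}
where $N$ is given by \eqref{eq:N}.
\end{theorem}
\begin{proof}
Achievability with one-sided feedback follows from Proposition~\ref{prop:ach} ahead; see Section~\ref{sec:pfmain}. The converse for two-sided feedback is proved in Section~\ref{sec:converse}.
\end{proof}

By Note~\ref{note:star}, the boundary of the region consists of the curve $(g_P(s),f(s))$, $0\le s\le s^\star(P)$, followed by a segment of slope $-1$. This gives:

\begin{corollary}\label{cor:free}
A nonnegative pair with $R_0+R_1=\Cg(P/N_1)$ lies in the feedback capacity region if, and only if,
\begin{equation}
R_0\le\Cg\Big(\frac{\kappa P}{N_1}\Big).
\end{equation}
For independent noises, $\kappa=(N_1/N_2)^2$ and this threshold equals $\Cg(PN_1/N_2^2)$.
\end{corollary}

Without feedback, \eqref{eq:nofb} allows this sum-rate only when $R_0=0$. With feedback, the admissible common rate grows without bound as $P\to\infty$, unless the BC is physically degraded.

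If $\gamma\ne N_1$, then $N<N_1$. Comparing \eqref{eq:nofb} and \eqref{eq:region} also shows:

\begin{corollary}
If the BC is not physically degraded, one-sided feedback strictly increases the largest private rate at every common rate $0<R_0<\Cg(P/N_2)$.
\end{corollary}

\subsection{A Capacity-Achieving Scheme}\label{sec:scheme}
The scheme has four parameters: a power $Q>0$, a number $s\in(0,s^\star(Q)]$, a subblock length $\eta$, and a number of subblocks $\ell$. The blocklength is $n=\eta\ell$. We first describe what happens in one subblock, and then how the subblocks are mixed.

\subsubsection{The inner code}
Let
\begin{equation}\label{eq:ab}
a\triangleq\sqrt{1+\frac sN},\qquad b\triangleq a-\frac1a,\qquad Q_s\triangleq\frac{(a^2-1)N_1}{1-\kappa a^2}.
\end{equation}
Starting from a Gaussian symbol $V_1\sim\mathcal N(0,Q_s)$ that is independent of the noises, the inner code produces
\begin{equation}\label{eq:inner}
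V_{t+1}=aV_t-bw_1S_{1,t},\qquad\text{where }S_{i,t}\triangleq V_t+Z_{i,t}.
\end{equation}
The recursion involves only the outputs $S_{1,t}$ of Receiver~1. For $w_1=1$ it is the Schalkwijk--Kailath recursion.

\begin{lemma}\label{lem:inner}
Let $0<s\le s^\star(Q)$.
\begin{enumerate}
\item We have $0<Q_s\le Q$, and $\Var(V_t)=Q_s$ for all $t$.
\item At Receiver~1,
\begin{equation}\label{eq:rx1}
\lim_{\eta\to\infty}\frac1\eta I(V_1;S_1^\eta)=\lim_{\eta\to\infty}\frac1\eta h(S_1^\eta)-\frac12\log(2\pi eN_1)=f(s).
\end{equation}
\item At Receiver~2,
\begin{equation}\label{eq:rx2}
\limsup_{\eta\to\infty}\frac1\eta h(S_2^\eta)\le\frac12\log\big(2\pi e(s+N_2)\big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:pfinner}.
\end{proof}

So the inner code carries the rate $f(s)$, while it disturbs Receiver~2 no more than white noise of power $s$ would. Without feedback, such a disturbance would allow only the rate $\Cg(s/N_1)$. The price is that the actual power $Q_s$ exceeds $s$ in general. The outer code recovers the difference as common rate. The power $Q_s$ reaches the budget $Q$ exactly at $s=s^\star(Q)$, which is also where the sum-rate bound becomes active. This is why the scheme achieves the whole region.

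\subsubsection{The outer code}
Generate the following objects independently, and reveal them to all terminals:
\begin{itemize}
\item for each $m_1$, a codeword $\boldsymbol\theta(m_1)\in\mathbb R^\ell$ with independent $\mathcal N(0,Q_s)$ entries;
\item for each $m_0$, a list of $\eta$ independent $\ell$-by-$\ell$ Haar matrices $\mat O_1(m_0),\dots,\mat O_\eta(m_0)$;
\item vectors $\vect U_1,\dots,\vect U_\eta\in\mathbb R^\ell$ with independent $\mathcal N(0,Q-Q_s)$ entries, the same for all messages.
\end{itemize}

Transmission takes $\eta$ rounds of $\ell$ channel uses. We write $\vect X_t$, $\vect Y_{i,t}$, and $\vect Z_{i,t}$ for the inputs, outputs, and noises of round $t$. The transmitter sets $\vect V_1=\boldsymbol\theta(M_1)$. In round $t$ it sends
\begin{equation}\label{eq:send}
\vect X_t=\mat O_t(M_0)\,(\vect U_t+\vect V_t),
\end{equation}
and afterwards it uses the feedback from Receiver~1 to compute
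\begin{equation}\label{eq:update}
\vect V_{t+1}=a\vect V_t-bw_1\big(\mat O_t(M_0)\T\vect Y_{1,t}-\vect U_t\big).
\end{equation}

To describe the decoders, let $U^\eta$ have independent $\mathcal N(0,Q-Q_s)$ entries and be independent of the inner code. Let $\mat K_i$ be the covariance matrix of the $2\eta$-dimensional vector $(U^\eta,\,U^\eta+S_i^\eta)$. A pair $(\mat A,\mat B)$ of $\ell$-by-$\eta$ matrices is \emph{$\epsilon$-typical for Receiver~$i$} if every entry of
\begin{equation}\label{eq:typ}
\frac1\ell\,[\mat A\;\;\mat B]\T[\mat A\;\;\mat B]-\mat K_i
\end{equation}
has absolute value at most $\epsilon$. Let
\begin{equation}
\mat U\triangleq[\vect U_1\;\cdots\;\vect U_\eta],\qquad \mat Y_i(m_0)\triangleq\big[\mat O_1(m_0)\T\vect Y_{i,1}\;\cdots\;\mat O_\eta(m_0)\T\vect Y_{i,\eta}\big].
\end{equation}
Receiver~$i$ looks for the unique $m_0$ for which $(\mat U,\mat Y_i(m_0))$ is $\epsilon$-typical. Receiver~1 then decodes $M_1$ from $\mat Y_1(m_0)-\mat U$ by maximum likelihood.

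The next lemma bounds the probability that a wrong $m_0$ passes the test. Define
\begin{equation}\label{eq:J}
J_i\triangleq\frac\eta2\log\big(2\pi e(Q+N_i)\big)-h(S_i^\eta),\qquad i\in\{1,2\}.
\end{equation}

\begin{lemma}\label{lem:haar}
There is a constant $c$, depending only on $\mat K_i$, with the following property. Let $0<\epsilon\le(Q+N_i)/2$, and let $\ell$ be large enough in terms of $\epsilon$ and $\mat K_i$. Fix any $\ell$-by-$\eta$ matrices $\mat A$ and $\mat B$, and obtain $\mat B'$ by multiplying the columns of $\mat B$ by independent Haar matrices. Then
\begin{equation}
\Pr\big[(\mat A,\mat B')\text{ is $\epsilon$-typical for Receiver~$i$}\big]\le2\cdot2^{-\ell(J_i-c\epsilon)}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:haar}.
\end{proof}

For use in Section~\ref{sec:relay}, we allow Receiver~2 to know a part of $M_0$. It then tests only the remaining candidates.

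\begin{proposition}\label{prop:ach}
Let $0<s\le s^\star(Q)$. Suppose that Receiver~2 is told a part of $M_0$, which leaves at most $2^{nR_0'}$ candidates, and that
\begin{equation}\label{eq:cond}
R_1<f(s),\qquad R_0<\Cg\Big(\frac Q{N_1}\Big)-f(s),\qquad R_0'<g_Q(s).
\end{equation}
Then $\eta$ and $\epsilon$ can be chosen so that the probability of error, averaged over the random code, vanishes as $\ell\to\infty$. Moreover, in probability,
\begin{equation}\label{eq:emp}
\frac1n\sum_{t=1}^\eta\|\vect X_t\|^2\to Q,\qquad\frac1n\sum_{t=1}^\eta\|\vect Y_{2,t}\|^2\to Q+N_2.
\end{equation}
\end{proposition}
\begin{proof}
See Section~\ref{sec:pfprop}.
\end{proof}

\begin{remark}
The transmitter consults the feedback only between rounds, and the number of rounds does not grow with the blocklength. Theorem~\ref{thm:main} therefore remains true when the feedback has any fixed delay.
\end{remark}

\section{Extension I: Relaying and Conferencing}\label{sec:relay}
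We now let Receiver~1 help Receiver~2.

\subsection{Setup}
Receiver~1 sends a symbol $X_{r,t}$, which is a function of $Y_1^{t-1}$, subject to $\frac1n\sum_t\E[X_{r,t}^2]\le P_r$. The outputs become
\begin{equation}\label{eq:rbc}
Y_{1,t}=X_t+Z_{1,t},\qquad Y_{2,t}=X_t+X_{r,t}+Z_{2,t}.
\end{equation}
After the block, Receiver~1 may also send Receiver~2 a function of $Y_1^n$ that takes at most $2^{nC_{12}}$ values. Everything else is as in Section~\ref{sec:setup}. In particular, feedback goes only to the transmitter.

For $C_{12}=0$ this is the partially cooperative relay broadcast channel of Liang and Veeravalli \cite{LV07}. They determined its feedback capacity region when $Y_2$ is also fed back to Receiver~1, which makes the channel physically degraded. Liang and Kramer \cite{LK07} treated degraded message sets without feedback. Wu \cite{Wu16} gave achievable regions with rate-limited feedback to the transmitter.

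\subsection{Capacity Result}
\begin{theorem}\label{thm:relay}
With one-sided or with two-sided feedback, the capacity region of this channel consists of all nonnegative pairs $(R_0,R_1)$ that satisfy, for some $0\le s\le Q\le P$,
\begin{subequations}\label{eq:region2}
\begin{align}
R_0&\le\frac12\log\frac{P+P_r+2\sqrt{(P-Q)P_r}+N_2}{s+N_2}+C_{12},\label{eq:r2a}\\
R_1&\le\frac12\log\Big(1+\frac sN\Big),\label{eq:r2b}\\
R_0+R_1&\le\frac12\log\Big(1+\frac Q{N_1}\Big).\label{eq:r2c}
\end{align}
\end{subequations}
\end{theorem}
\begin{proof}
The direct part combines Proposition~\ref{prop:ach} with decode-and-forward relaying \cite{CEG79}; see Section~\ref{sec:pfrelay}. The converse is proved in Section~\ref{sec:converse}.
\end{proof}

For $P_r=0$ the choice $Q=P$ is best, and we obtain:

\begin{corollary}
With a conferencing link of capacity $C_{12}$ and no relaying, the feedback capacity region is \eqref{eq:region} with $C_{12}$ added to the bound on $R_0$.
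\end{corollary}

\section{Extension II: $K\ge2$ Receivers}\label{sec:many}
Let Receiver~$k\in\{1,\dots,K\}$ observe $Y_{k,t}=X_t+Z_{k,t}$, where the noises are independent and have variances $N_1,\dots,N_K$. All receivers want $M_0$, and Receiver~1 also wants $M_1$. Label the receivers so that $N_2=\max_kN_k$, and assume $N_2>N_1$.

\begin{theorem}
The capacity region is \eqref{eq:region} with $N=N_1N_2/(N_1+N_2)$. This holds with feedback from Receiver~1 only, and also with feedback from all receivers.
\end{theorem}
\begin{proof}
Use a code from Theorem~\ref{thm:main} with one-sided feedback. Each Receiver~$k\ge3$ adds independent Gaussian noise of variance $N_2-N_k$ to its outputs and applies the decoder of Receiver~2. Only $Y_1$ is fed back, so its error probability equals that of Receiver~2.

For the converse, apply Section~\ref{sec:converse} to Receivers~1 and~2. That proof allows the inputs to depend on the other receivers' past outputs.
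\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Lemma~\ref{lem:inner}}\label{sec:pfinner}
\emph{Part 1.} At $s=s^\star(Q)$ we have $a^2=(Q+N_1)/(\kappa Q+N_1)$, and therefore
\begin{equation}
a^2-1=\frac{(1-\kappa)Q}{\kappa Q+N_1},\qquad1-\kappa a^2=\frac{(1-\kappa)N_1}{\kappa Q+N_1}>0.
\end{equation}
Thus $Q_s=Q$ at this point. Decreasing $s$ decreases the numerator of $Q_s$ in \eqref{eq:ab} and does not decrease its denominator. Hence $0<Q_s\le Q$.

Since $w_1+w_2=1$, recursion \eqref{eq:inner} can be written as
\begin{equation}\label{eq:AR}
V_{t+1}=\lambda V_t-bw_1Z_{1,t},\qquad\lambda\triangleq a-bw_1=\frac1a+bw_2.
\end{equation}
Here
\begin{equation}
1-\lambda=\frac{(a-1)(w_1-aw_2)}a,\qquad1+\lambda=\frac{(a+1)(w_1+aw_2)}a.
\end{equation}
Multiplying these and using $b^2=(a^2-1)^2/a^2$ gives
\begin{equation}
(1-\lambda^2)Q_s=\frac{(a^2-1)w_1^2(1-\kappa a^2)}{a^2}\,Q_s=b^2w_1^2N_1.
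\end{equation}
As $V_t$ is independent of $Z_{1,t}$, it follows from \eqref{eq:AR} that $\Var(V_t)=Q_s$ implies $\Var(V_{t+1})=Q_s$.

\emph{Part 2.} By \eqref{eq:inner}, the difference $V_t-a^{t-1}V_1$ is a linear function of $S_1^{t-1}$. Subtracting it from $S_{1,t}$, for each $t$, is a triangular linear map with unit diagonal. This map takes $S_1^\eta$ to the vector with entries $a^{t-1}V_1+Z_{1,t}$. Therefore
\begin{equation}
I(V_1;S_1^\eta)=h(S_1^\eta)-\frac\eta2\log(2\pi eN_1)=\Cg\bigg(\frac{Q_s}{N_1}\sum_{t=1}^\eta a^{2(t-1)}\bigg).
\end{equation}
After division by $\eta$, the right-hand side tends to $\log a=f(s)$.

\emph{Part 3.} Consider the predictor
\begin{equation}
\hat V_1=0,\qquad\hat V_{t+1}=\frac1a\hat V_t+bw_2S_{2,t}.
\end{equation}
It is a function of $S_2^t$. By \eqref{eq:AR}, its error $E_t\triangleq V_t-\hat V_t$ satisfies
\begin{align}
E_{t+1}&=\Big(\frac1a+bw_2\Big)V_t-bw_1Z_{1,t}-\frac1a\hat V_t-bw_2(V_t+Z_{2,t})\nonumber\\
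&=\frac1aE_t-b\,(w_1Z_{1,t}+w_2Z_{2,t}).\label{eq:err}
\end{align}
The two noises enter only through the combination $Z_0$. Indeed, \eqref{eq:err} is the Schalkwijk--Kailath recursion for a receiver that sees both outputs. Since $a>1$,
\begin{equation}
\lim_{t\to\infty}\Var(E_t)=\frac{b^2N}{1-a^{-2}}=(a^2-1)N=s.
\end{equation}
Finally, $S_{2,t}-\hat V_t=E_t+Z_{2,t}$, and these two terms are independent. Hence
\begin{equation}
h(S_2^\eta)\le\sum_{t=1}^\eta h(S_{2,t}-\hat V_t)=\sum_{t=1}^\eta\frac12\log\big(2\pi e(\Var(E_t)+N_2)\big),
\end{equation}
which proves \eqref{eq:rx2}.

\subsection{Proof of Proposition~\ref{prop:ach}}\label{sec:pfprop}
By \eqref{eq:J} and Lemma~\ref{lem:inner},
\begin{equation}
\lim_{\eta\to\infty}\frac{J_1}\eta=\Cg\Big(\frac Q{N_1}\Big)-f(s),\qquad\liminf_{\eta\to\infty}\frac{J_2}\eta\ge g_Q(s).
\end{equation}
In view of \eqref{eq:rx1} and \eqref{eq:cond}, we can fix $\eta$, and then a small $\epsilon$, such that
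\begin{equation}\label{eq:fix}
\eta R_1<I(V_1;S_1^\eta),\qquad\eta R_0<J_1-c\epsilon,\qquad\eta R_0'<J_2-c\epsilon.
\end{equation}
Here $c$ is the larger of the two constants in Lemma~\ref{lem:haar}. We condition throughout on the transmitted messages.

\emph{The true common message passes both tests.} Let $\vect Z_{i,t}'\triangleq\mat O_t(M_0)\T\vect Z_{i,t}$. In each round, the same orthogonal matrix acts on both noise vectors. Given the code, the rotated noises therefore have the same joint law as the original ones. In particular, they are independent of the code. By \eqref{eq:send} and \eqref{eq:update},
\begin{equation}\label{eq:derot}
\mat O_t(M_0)\T\vect Y_{i,t}=\vect U_t+\vect V_t+\vect Z_{i,t}',\qquad\vect V_{t+1}=a\vect V_t-bw_1(\vect V_t+\vect Z_{1,t}').
\end{equation}
So the $\ell$ coordinates run $\ell$ independent copies of the inner code. The rows of $[\mat U\;\;\mat Y_i(M_0)]$ are independent centered Gaussian vectors of covariance $\mat K_i$. By the law of large numbers, $M_0$ passes the test with probability tending to one.

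Orthogonal matrices preserve norms, and $\Var(U_t+V_t)=Q$ for every $t$. The same argument thus gives \eqref{eq:emp}.

\emph{No other candidate passes.} For $m_0\ne M_0$, the matrices $\mat O_t(m_0)\T$ are independent Haar matrices, and they are independent of $\mat U$ and of the channel outputs. Condition on $\mat U$ and on the outputs, and apply Lemma~\ref{lem:haar}. The probability that some wrong candidate passes is at most
\begin{equation}
2\cdot2^{\ell(\eta R_0-J_1+c\epsilon)}\quad\text{at Receiver~1},\qquad2\cdot2^{\ell(\eta R_0'-J_2+c\epsilon)}\quad\text{at Receiver~2}.
\end{equation}
Both bounds vanish by \eqref{eq:fix}.

\emph{The private message.} By \eqref{eq:derot}, the rows of $\mat Y_1(M_0)-\mat U$ are the outputs of the memoryless channel $V_1\mapsto S_1^\eta$ when the input is the codeword $\boldsymbol\theta(M_1)$. The channel noise is independent of the codebook. By the random coding theorem and \eqref{eq:fix}, the probability of decoding $M_1$ incorrectly from this matrix vanishes.

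\subsection{Direct Part of Theorem~\ref{thm:main}}\label{sec:pfmain}
Take $Q<P$ and $0<s<s^\star(Q)$. By Note~\ref{note:star}, $g_Q(s)<\Cg(Q/N_1)-f(s)$. So Proposition~\ref{prop:ach} applies, with $R_0'=R_0$, to all rates $R_0<g_Q(s)$ and $R_1<f(s)$.

Let the transmitter fall silent whenever its total energy would exceed $nP$. By \eqref{eq:emp} this happens with vanishing probability, and \eqref{eq:power} now holds for every realization of the code. Some realization has an error probability no larger than the average. Blocklengths that are not multiples of $\eta$ are reached with idle channel uses.

Letting $Q\uparrow P$ and taking the closure shows that
\begin{equation}\label{eq:curve}
\big(g_P(s),f(s)\big)\in\mathcal C^{\One}(P),\qquad0\le s\le s^\star(P).
\end{equation}

Now let $(R_0,R_1)$ satisfy \eqref{eq:region}. Decreasing $s$ if necessary, we may assume $R_1=f(s)$. If $s\le s^\star(P)$, the pair is covered by \eqref{eq:curve}. Otherwise, apply Remark~\ref{rem:transfer} to the point in \eqref{eq:curve} with $s=s^\star(P)$. By \eqref{eq:star}, this gives the pair $(\Cg(P/N_1)-R_1,R_1)$, which dominates $(R_0,R_1)$.

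\subsection{Direct Part of Theorem~\ref{thm:relay}}\label{sec:pfrelay}
Fix $Q\in(0,P]$; for $Q=0$ there is nothing to prove. Let
\begin{equation}
A\triangleq\sqrt{P-Q}+\sqrt{P_r},\qquad C_r\triangleq\Cg\Big(\frac{A^2}{Q+N_2}\Big).
\end{equation}
The right-hand side of \eqref{eq:r2a} equals $C_r+C_{12}+g_Q(s)$.

As before, we may assume $R_1=f(s)$. If $s>s^\star(Q)$, the pair is obtained by Remark~\ref{rem:transfer} from $(g_Q(s^\star),f(s^\star))$, which satisfies \eqref{eq:region2} with $s=s^\star(Q)$. By continuity, it thus suffices to treat $0<s<s^\star(Q)$ and
\begin{equation}
R_1<f(s),\qquad R_0<\Cg\Big(\frac Q{N_1}\Big)-f(s),\qquad R_0<C_r+C_{12}+g_Q(s).
\end{equation}
Write $R_0=R_0'+R_0''+R_0'''$, where $R_0'<g_Q(s)$, $R_0''\le C_{12}$, and either $R_0'''<C_r$ or $R_0'''=0$.

\emph{Encoding.} We send $B$ message pairs in $B+1$ blocks of length $n$. The last block carries dummy messages. The $j$-th common message is split into parts $(M_j',M_j'',M_j''')$ of the three rates above, and $M_0'''$ is a constant. For each block $j$, generate an independent code as in Section~\ref{sec:scheme}. Also generate an independent codebook $\{\vect c_j(m''')\}$ in $\mathbb R^n$ with independent $\mathcal N(0,1)$ entries.

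In block $j$, Receiver~1 sends $\sqrt{P_r}\,\vect c_j(\hat M_{j-1}''')$, using its estimate from the previous block. The transmitter sends $\sqrt{P-Q}\,\vect c_j(M_{j-1}''')$ plus the signal of Section~\ref{sec:scheme} for the $j$-th message pair. It subtracts the first of these two terms from the feedback before applying \eqref{eq:update}. After the last block, Receiver~1 sends its estimates of $M_1'',\dots,M_B''$ over the conferencing link.

\emph{Decoding.} Until the first decoding error, the system coincides with one in which all earlier estimates are replaced by their true values. We analyze the latter system.

Receiver~1 subtracts $\sqrt{P-Q}\,\vect c_j(M_{j-1}''')$ from block $j$. It then decodes the $j$-th message pair as in Proposition~\ref{prop:ach}.

In block $j$, Receiver~2 observes
\begin{equation}
\vect y=A\,\vect c_j(M_{j-1}''')+\vect G_j,
\end{equation}
where $\vect G_j$ is the output that the code of Section~\ref{sec:scheme} alone would produce. This vector is independent of the codebook $\{\vect c_j\}$, and $\|\vect G_j\|^2/n\to Q+N_2$ by \eqref{eq:emp}. It can therefore be treated as Gaussian noise \cite{Lapidoth96}.

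To see this, let $p(\cdot|\vect c)$ be the density of $\mathcal N(A\vect c,(Q+N_2)\mat I)$, and let $q$ be the density of $\mathcal N(\vect 0,(A^2+Q+N_2)\mat I)$. For the transmitted codeword, $\frac1n\log\big(p(\vect y|\vect c)/q(\vect y)\big)$ tends to $C_r$ in probability. For any other codeword, the ratio $p(\vect y|\vect c)/q(\vect y)$ has conditional mean one given $\vect y$. By Markov's inequality, threshold decoding succeeds at every rate $R_0'''<C_r$.

Receiver~2 thus learns $M_1''',\dots,M_B'''$ and can compute $\vect G_1,\dots,\vect G_B$. It learns $M_1'',\dots,M_B''$ from the conferencing link. Only $M_j'$ remains unknown in block $j$, and Proposition~\ref{prop:ach} shows that it can be decoded from $\vect G_j$.

\emph{Power.} The empirical powers of the two senders converge in probability to $P$ and $P_r$. We meet the constraints as in Section~\ref{sec:pfmain}, by designing the code for slightly smaller powers and silencing a sender that would exceed its budget. Letting $n\to\infty$ and then $B\to\infty$ completes the proof.

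\subsection{Converse to Theorems~\ref{thm:main} and~\ref{thm:relay}}\label{sec:converse}
We treat channel \eqref{eq:rbc} with two-sided feedback. Theorem~\ref{thm:main} is the case $P_r=C_{12}=0$. The only property of the transmitter that we use, besides its power constraint, is the following: the messages, the past outputs, and $X_t$ are jointly independent of $(Z_{1,t},Z_{2,t})$.

Let $W_t\triangleq(M_0,Y_1^{t-1},Y_2^{t-1})$. Note that $X_{r,t}$ is a function of $Y_1^{t-1}$, and hence of $W_t$. By Fano's inequality, there is a sequence $\epsilon_n\to0$ such that
\begin{align}
n(R_0-\epsilon_n)&\le I(M_0;Y_2^n)+nC_{12}\le\sum_{t=1}^nI(W_t;Y_{2,t})+nC_{12},\\
n(R_1-\epsilon_n)&\le I(M_1;Y_1^n,Y_2^n|M_0)\le\sum_{t=1}^nI(X_t;Y_{1,t},Y_{2,t}|W_t),\\
n(R_0+R_1-\epsilon_n)&\le I(M_0,M_1;Y_1^n)\le\sum_{t=1}^n\big(h(Y_{1,t}|X_{r,t})-h(Z_1)\big).
\end{align}
Let $\tau$ be uniform over $\{1,\dots,n\}$ and independent of everything else. Set $W\triangleq(W_\tau,\tau)$, and let $X,X_r,Y_i,Z_i$ denote the variables at time $\tau$. Then $(W,X)$ is independent of $(Z_1,Z_2)$, the symbol $X_r$ is a function of $W$, and
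\begin{subequations}\label{eq:sl}
\begin{align}
R_0-\epsilon_n&\le h(Y_2)-h(X+Z_2|W)+C_{12},\label{eq:sla}\\
R_1-\epsilon_n&\le I(X;X+Z_1,X+Z_2|W),\label{eq:slb}\\
R_0+R_1-\epsilon_n&\le h(X+Z_1|X_r)-h(Z_1).\label{eq:slc}
\end{align}
\end{subequations}

Define $Q\triangleq P-\E\big[(\E[X|X_r])^2\big]$. Then $\E[\Var(X|X_r)]\le Q\le P$. By the maximum-entropy property of the Gaussian distribution and Jensen's inequality,
\begin{equation}\label{eq:maxent}
h(X+Z_i|X_r)\le\tfrac12\log\big(2\pi e(Q+N_i)\big),\qquad i\in\{1,2\}.
\end{equation}
With \eqref{eq:slc}, this gives \eqref{eq:r2c} up to $\epsilon_n$.

Next, $h(Z_2)\le h(X+Z_2|W)\le h(X+Z_2|X_r)$. By \eqref{eq:maxent}, there is an $s\in[0,Q]$ with
\begin{equation}\label{eq:defs}
h(X+Z_2|W)=\tfrac12\log\big(2\pi e(s+N_2)\big).
\end{equation}
The Cauchy--Schwarz inequality gives $\E[XX_r]\le\sqrt{(P-Q)P_r}$, so
\begin{equation}
\E[Y_2^2]\le P+P_r+2\sqrt{(P-Q)P_r}+N_2.
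\end{equation}
With \eqref{eq:sla} and \eqref{eq:defs}, this gives \eqref{eq:r2a} up to $\epsilon_n$.

It remains to bound $R_1$. The pair $(X+Z_1,X+Z_2)$ is an invertible function of $(X+Z_0,\Delta)$. By Note~\ref{note:noise}, $\Delta$ is independent of $(W,X,Z_0)$. The right-hand side of \eqref{eq:slb} therefore equals $h(X+Z_0|W)-h(Z_0)$.

We use the conditional entropy power inequality \cite{EGK11}. It states that if $F$ and $G$ are conditionally independent given $W$, then $2^{2h(F+G|W)}\ge2^{2h(F|W)}+2^{2h(G|W)}$. Apply it to $X+Z_2=(X+Z_0)-w_1\Delta$. By \eqref{eq:defs} and Note~\ref{note:noise},
\begin{equation}
2^{2h(X+Z_0|W)}\le2\pi e\,(s+N_2-w_1^2D)=2\pi e\,(s+N).
\end{equation}
This gives \eqref{eq:r2b} up to $\epsilon_n$.

The pair $(s,Q)$ ranges over a compact set, and the bounds are continuous in it. Letting $n\to\infty$ along a suitable subsequence concludes the proof.

\appendices
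\section{Proofs of Auxiliary Results}
\subsection{Proof of Note~\ref{note:star}}\label{app:star}
Up to a constant, $f(s)+g_Q(s)$ equals $\frac12\log\frac{s+N}{s+N_2}$. This is strictly increasing because $N<N_2$. The inclusion $s^\star\in(0,Q]$ follows from $0<(1-\kappa)N\le N_1$.

By \eqref{eq:kappa}, $N+\kappa(N_2-N)=N_1$. Hence
\begin{equation}
(s^\star+N_2)(\kappa Q+N_1)=Q\big(N+\kappa(N_2-N)\big)+N_1N_2=N_1(Q+N_2),
\end{equation}
which is the first identity in \eqref{eq:star}. The second one follows from the first and from
\begin{equation}
1+\frac{s^\star}N=\frac{Q+N_1}{\kappa Q+N_1}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:haar}}\label{app:haar}
Write $\sigma^2\triangleq Q+N_i$. By Lemma~\ref{lem:inner}, every entry of $U^\eta+S_i^\eta$ has variance $\sigma^2$. Let $\vect B_t$ be the $t$-th column of $\mat B$. The Haar matrices do not change the column norms. So the probability in the lemma is zero unless
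\begin{equation}\label{eq:norms}
\Big|\frac1\ell\|\vect B_t\|^2-\sigma^2\Big|\le\epsilon,\qquad t=1,\dots,\eta,
\end{equation}
and we assume that \eqref{eq:norms} holds.

Let $\mat G$ be an $\ell$-by-$\eta$ matrix with independent $\mathcal N(0,\sigma^2)$ entries and columns $\vect G_t$. We can realize $\mat B'$ as the matrix with columns $\|\vect B_t\|\,\vect G_t/\|\vect G_t\|$. Let $\mathcal F$ be the event that the columns of $\mat G$ also satisfy \eqref{eq:norms}. The norm of an isotropic Gaussian vector is independent of its direction, so $\mathcal F$ is independent of $\mat B'$. Also, $\Pr[\mathcal F]\ge\frac12$ for large $\ell$.

On $\mathcal F$, each column of $\mat G$ is a multiple of the corresponding column of $\mat B'$, with a factor within $4\epsilon/\sigma^2$ of one. Thus, if $\mathcal F$ occurs and $(\mat A,\mat B')$ is $\epsilon$-typical, then $(\mat A,\mat G)$ is $c_1\epsilon$-typical, for a constant $c_1$ that depends only on $\mat K_i$. It follows that
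\begin{equation}\label{eq:half}
\Pr\big[(\mat A,\mat B')\text{ is $\epsilon$-typical}\big]\le2\Pr\big[(\mat A,\mat G)\text{ is $c_1\epsilon$-typical}\big].
\end{equation}

Each $S_{i,t}$ contains the fresh noise $Z_{i,t}$, so $S_i^\eta$ has a Gaussian density. Let $p(\cdot|\mat A)$ be the density of $\mat A$ plus a matrix whose rows are independent copies of $S_i^\eta$. Let $\phi$ be the density of $\mat G$. Then
\begin{equation}
\frac1\ell\log\frac{p(\mat G|\mat A)}{\phi(\mat G)}
\end{equation}
is an affine function of the matrix $\frac1\ell[\mat A\;\;\mat G]\T[\mat A\;\;\mat G]$, with coefficients that depend only on $\mat K_i$. Its value at $\mat K_i$ is $\frac\eta2\log(2\pi e\sigma^2)-h(S_i^\eta)=J_i$.

Hence there is a constant $c$, depending only on $\mat K_i$, such that
\begin{equation}
\phi(\mat G)\le2^{-\ell(J_i-c\epsilon)}\,p(\mat G|\mat A)
\end{equation}
whenever $(\mat A,\mat G)$ is $c_1\epsilon$-typical. Integrating over these $\mat G$ and using \eqref{eq:half} proves the lemma.

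\end{document}
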